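\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A Short Proof of O'Neill's Characterization of HBL Functions]
{A Short Proof of O'Neill's Characterization of H\"older-Brascamp-Lieb Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A H\"older-Brascamp-Lieb inequality bounds the integral of a product of powers by the same product of powers of integrals. O'Neill \cite{ONeill} determined which functions $B$ can take the place of the product, and proved the necessity of his condition by building a parallelepiped adapted to each dilation of the variables of $B$. We give a short proof which needs no such construction. Each linear inequality defining the H\"older-Brascamp-Lieb polytope controls $B$ along one family of dilations, and linear programming duality factors an arbitrary dilation into boundedly many of these. The argument also removes the hypothesis that $B$ is monotone.
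\end{abstract}

\maketitle

\section{Introduction}

For nonnegative integrable functions on $\R^k$, Young's convolution inequality can be written as
\begin{equation}\label{eq:young}
\iint f_1(v)^{s_1}f_2(u-v)^{s_2}f_3(u)^{s_3}\,du\,dv\leq C\prod_{j=1}^3\left(\int f_j\right)^{s_j},
\end{equation}
where $s_j\in[0,1]$ and $s_1+s_2+s_3=2$. (Throughout, $0^0=1$.)

More generally, fix positive integers $d,d_1,\dots,d_n$ and linear surjections $L_j:\R^d\to\R^{d_j}$. Their {\it H\"older-Brascamp-Lieb (HBL) polytope} $\cP$ consists of those $s\in[0,1]^n$ for which
\begin{equation}\label{eq:scaling}
\sum_{j=1}^n s_jd_j=d
\end{equation}
and
\begin{equation}\label{eq:subspace}
\sum_{j=1}^n s_j\dim(L_jV)\geq\dim V\qquad\text{for every subspace }V\subset\R^d.
\end{equation}
The dimensions in \eqref{eq:subspace} are integers between $0$ and $d$, so only finitely many distinct inequalities occur and $\cP$ is indeed a polytope. Bennett, Carbery, Christ, and Tao \cite[Theorem 2.1]{BCCT} proved that for each $s\in\cP$ there is a $C_s<\infty$ such that
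\begin{equation}\label{eq:BCCT}
\int_{\R^d}\prod_{j=1}^nf_j(L_jx)^{s_j}\,dx\leq C_s\prod_{j=1}^n\left(\int f_j\right)^{s_j}
\end{equation}
for all nonnegative $f_j\in L^1(\R^{d_j})$, and that no other $s\in[0,1]^n$ has this property.

One can ask what else may replace the product of powers. Following O'Neill \cite{ONeill}, call $B:[0,\infty)^n\to[0,\infty)$ an {\it HBL function for $\{L_j\}$} if there is a constant $0<A<\infty$ such that
\begin{equation}\label{eq:HBL}
\int_{\R^d}B(f_1(L_1x),\dots,f_n(L_nx))\,dx\leq A\,B\left(\int f_1,\dots,\int f_n\right)
\end{equation}
for all integrable $f_j:\R^{d_j}\to[0,\infty)$.\footnote{If the integrand is not measurable, the left side may be read as either an upper or a lower integral. We only compare the integrand pointwise with measurable functions, so the choice makes no difference.} Integrals of this kind were studied for rank one maps by Ivanisvili and Volberg \cite{IV}, who obtained sharp bounds under a concavity condition on $B$.

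The purpose of this paper is to give a short proof of the following theorem. For $\lambda,y\in(0,\infty)^n$ we write $\lambda y=(\lambda_1y_1,\dots,\lambda_ny_n)$ and $\lambda^s=\lambda_1^{s_1}\cdots\lambda_n^{s_n}$. The symbols $\lesssim$ and $\gtrsim$ indicate positive constants independent of $\lambda$ and $y$.

\begin{theorem}\label{thm:main}
Suppose that $\cP$ is nonempty, and let $B:[0,\infty)^n\to[0,\infty)$ vanish at every point with a zero coordinate. The following statements are equivalent.
\begin{enumerate}
\item[1)] $B$ is an HBL function for $\{L_j\}$.
\item[2)] $B(\lambda y)\lesssim\big(\max_{s\in\cP}\lambda^s\big)B(y)$ for all $\lambda,y\in(0,\infty)^n$.
\item[3)] $B(\lambda y)\gtrsim\big(\min_{s\in\cP}\lambda^s\big)B(y)$ for all $\lambda,y\in(0,\infty)^n$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{ONeill}, where $B$ is assumed in addition to be nondecreasing in each coordinate. That paper goes on to study extremizers, a separate question which we do not take up.

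The difficulty lies in the implication $1)\Rightarrow3)$. The only earlier proof we know is O'Neill's, which adapts a construction of Demmel and Rusciano \cite{DR}. It tests \eqref{eq:HBL} once, on a parallelepiped of volume comparable to $\min_{s\in\cP}\lambda^s$ whose image under $L_j$ has volume at most $\lambda_j$. To find this set, one reduces to nonnegative integer values of $\log\lambda_j$ and solves a dual linear program, obtaining weights on subspaces. An algorithm then moves the weights onto a nested chain of subspaces. One must show that the algorithm terminates, that only finitely many chains arise as $\lambda$ varies, and that the parallelepiped attached to a chain has images of the right size.

We keep from \cite{DR,ONeill} the idea of using duality, but we test \eqref{eq:HBL} several times. A lower bound for $B(\lambda y)$ in terms of $B(y)$ which holds for {\it every} $y$ can be applied again at the point $\lambda y$. The subspaces may therefore be treated one after another, and their relative position never matters. This is the new observation. For a single subspace, the required test sets are the familiar boxes which show that \eqref{eq:subspace} is necessary for \eqref{eq:BCCT}, as in \cite{BCCT}.

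Section 2 contains the whole proof. It quotes two results, both also quoted in \cite{ONeill}: the inequality \eqref{eq:BCCT}, needed only for $2)\Rightarrow1)$, and the duality theorem of linear programming.

\section{The Characterization of HBL Functions}

We begin with the two easy implications, for which the argument is O'Neill's.

\begin{proof}[Proof of $3)\Rightarrow2)\Rightarrow1)$]
Applying 3) at the point $\lambda y$ with the dilation $(\lambda_1^{-1},\dots,\lambda_n^{-1})$ gives $B(y)\gtrsim(\max_{s\in\cP}\lambda^s)^{-1}B(\lambda y)$, which is 2).

Assume 2), and let $y_j=\int f_j$. If some $y_j=0$, then $f_j\circ L_j=0$ almost everywhere because $L_j$ is surjective, so the left side of \eqref{eq:HBL} is zero. Otherwise put $g_j=f_j/y_j$. Since $\log\lambda^s$ is linear in $s$, the maximum in 2) is attained on the finite set $\cP'$ of vertices of $\cP$. Taking $\lambda_j=g_j(L_jx)$, we get
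\[
B(f_1(L_1x),\dots,f_n(L_nx))\lesssim B(y)\sum_{s\in\cP'}\prod_{j=1}^ng_j(L_jx)^{s_j}.
\]
This remains true when some $g_j(L_jx)=0$, as the left side then vanishes. By \eqref{eq:BCCT}, the right side has integral at most $B(y)\sum_{s\in\cP'}C_s$, which proves 1).
\end{proof}

For the remaining implication, we put all the conditions defining $\cP$ into the form $a\cdot s\geq b$. Let $\cF\subset\Z^n\times\Z$ be the finite set of pairs $(a,b)$ of the following three types:
\begin{enumerate}
\item[(i)] $a=(\dim L_1V,\dots,\dim L_nV)$ and $b=\dim V$, for a subspace $V\subset\R^d$;
\item[(ii)] $a=(-d_1,\dots,-d_n)$ and $b=-d$;
\item[(iii)] $a$ is a standard basis vector of $\R^n$ and $b=0$.
\end{enumerate}
Then
\begin{equation}\label{eq:P}
\cP=\{s\in\R^n:a\cdot s\geq b\text{ for all }(a,b)\in\cF\}.
\end{equation}
Indeed, (i) gives \eqref{eq:subspace}, its case $V=\R^d$ together with (ii) gives \eqref{eq:scaling}, and (iii) gives $s_i\geq0$. The bounds $s_i\leq1$ follow, as noted in \cite{BCCT}: subtracting \eqref{eq:subspace} with $V=\ker L_i$ from \eqref{eq:scaling} yields $d_i\geq\sum_js_j(d_j-\dim L_jV)\geq s_id_i$.

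Each of these conditions on $s$ has a counterpart for $B$.

\begin{lemma}\label{lemma:step}
If $B$ is an HBL function for $\{L_j\}$, then there is a $c>0$ such that
\[
B(R^{a_1}y_1,\dots,R^{a_n}y_n)\geq cR^b B(y)
\]
for all $(a,b)\in\cF$, all $R\geq1$, and all $y\in(0,\infty)^n$.
\end{lemma}

Before proving the lemma, we deduce the theorem from it. We use duality in the following standard form; see \cite[Section 7.4]{Schrijver}.

\begin{theorem}[Duality Theorem]\label{thm:duality}
Let $\ell,a^{(1)},\dots,a^{(N)}\in\R^n$ and $b^{(1)},\dots,b^{(N)}\in\R$. Suppose that $\ell\cdot s$ attains a minimum value $m$ on $\{s\in\R^n:a^{(k)}\cdot s\geq b^{(k)}\text{ for all }k\}$. Then there are $t_1,\dots,t_N\geq0$ such that
\begin{equation}\label{eq:dual}
\sum_{k=1}^Nt_ka^{(k)}=\ell,\qquad\sum_{k=1}^Nt_kb^{(k)}=m.
\end{equation}
\end{theorem}

\begin{proof}[Proof of $1)\Rightarrow3)$]
List the elements of $\cF$ as $(a^{(k)},b^{(k)})$, $1\leq k\leq N$. Given $\lambda$ and $y$, let $\ell=(\log\lambda_1,\dots,\log\lambda_n)$. As $\cP$ is nonempty and compact, $m=\min_{s\in\cP}\ell\cdot s$ exists, and $e^m=\min_{s\in\cP}\lambda^s$. By \eqref{eq:P} and Theorem \ref{thm:duality}, there are $t_k\geq0$ satisfying \eqref{eq:dual}.

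Starting from $y^{(0)}=y$, define points $y^{(k)}\in(0,\infty)^n$ by $y^{(k)}_j=\exp\big(t_ka^{(k)}_j\big)\,y^{(k-1)}_j$. Lemma \ref{lemma:step} with $R=e^{t_k}$ gives
\[
B(y^{(k)})\geq c\exp\big(t_kb^{(k)}\big)B(y^{(k-1)}),\qquad 1\leq k\leq N.
\]
The first identity in \eqref{eq:dual} says that $y^{(N)}=\lambda y$. Chaining the $N$ inequalities and using the second identity, we obtain
\[
B(\lambda y)\geq c^Ne^mB(y)=c^N\Big(\min_{s\in\cP}\lambda^s\Big)B(y).
\]
Neither $c$ nor $N$ depends on $\lambda$ or $y$, so this is 3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:step}]
Suppose that $S\subset\R^d$ and $E_j\subset\R^{d_j}$ are boxes with $L_jS\subset E_j$ for each $j$. For $f_j=y_j1_{E_j}$, the integrand in \eqref{eq:HBL} is nonnegative and equals $B(y)$ on $S$, so
\[
|S|\,B(y)\leq A\,B(|E_1|y_1,\dots,|E_n|y_n).
\]
Let $\epsilon=(2\sqrt d\,\max_j\|L_j\|)^{-1}$. The lemma will follow, with $c=\epsilon^d/A$, once we find such boxes with
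\[
|S|=\epsilon^dR^b,\qquad|E_j|=R^{a_j}.
\]

{\it Type} (i). For a subspace $W$ of a Euclidean space, let $Q(W)$ be the sum of a cube of side $R$ in $W$ and a cube of side $1$ in $W^\perp$, both centered at the origin. Its volume is $R^{\dim W}$, so $S=\epsilon Q(V)$ and $E_j=Q(L_jV)$ have the required volumes. A point of $S$ has the form $v+w$, where $v\in V$, $|v|\leq\epsilon\sqrt d\,R/2$, and $|w|\leq\epsilon\sqrt d/2$. Thus
\[
L_jv\in L_jV,\qquad|L_jv|\leq R/4,\qquad|L_jw|\leq1/4.
\]
The component of $L_j(v+w)$ in $L_jV$ therefore has length at most $(R+1)/4\leq R/2$, and the orthogonal component has length at most $1/4$. Hence $L_jS\subset E_j$.

{\it Types} (ii) {\it and} (iii). The case $V=\{0\}$ above provides a cube $S_0$ of volume $\epsilon^d$ and unit cubes $U_j$ centered at the origin with $L_jS_0\subset U_j$. For (ii), take $S=R^{-1}S_0$ and $E_j=R^{-1}U_j$. For (iii), with $a$ the $i$th basis vector, take $S=S_0$, $E_i=R^{1/d_i}U_i\supset U_i$, and $E_j=U_j$ for $j\neq i$.
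\end{proof}

This completes the proof of Theorem \ref{thm:main}. We close with an illustration and a comment on the constants.

\begin{example}
For the maps in \eqref{eq:young} with $k=1$, the polytope is the triangle with vertices $(0,1,1)$, $(1,0,1)$, and $(1,1,0)$. If $\lambda_1\leq\lambda_2\leq\lambda_3$, we may factor
\[
\lambda=(\lambda_1,\lambda_1,\lambda_1)\,\Big(1,\frac{\lambda_2}{\lambda_1},\frac{\lambda_2}{\lambda_1}\Big)\,\Big(1,1,\frac{\lambda_3}{\lambda_2}\Big).
\]
The first factor is of type (i) with $V=\R^2$ if $\lambda_1\geq1$, and of type (ii) otherwise. The second is of type (i) with $V=\ker L_1$, and the third is of type (iii). The corresponding values of $R^b$ are $\lambda_1^2$, $\lambda_2/\lambda_1$, and $1$. Their product is $\lambda_1\lambda_2=\min_{s\in\cP}\lambda^s$.
\end{example}

\begin{remark}
Since $N\leq(d+1)^{n+1}+n+1$, the constants in 2) and 3) are controlled explicitly by $A$, $d$, $n$, and $\max_j\|L_j\|$. They involve a power of $A$, whereas the single test in \cite{ONeill} loses one factor of $A$ together with a constant depending on the arrangement of the subspaces. The parallelepiped of \cite[Lemma 3]{ONeill}, which is of interest in its own right, is neither used nor produced here.
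\end{remark}

\end{document}
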